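\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Tb}{\overline{T}(S)}

\begin{document}

\title[Polyhedral realizations of Teichm\"uller spaces]{On polyhedral realizations of Teichm\"uller spaces of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{ha1}, Hamenst\"adt used geodesic length functions to identify the Thurston compactification of the Teichm\"uller space of a punctured surface with a convex polytope. In this paper we obtain such a realization for every closed orientable surface of genus $g\geq 2$. The lengths of $6g-5$ weighted multicurves map the compactification homeomorphically onto an explicit convex polytope in $\R P^{6g-6}$. In genus two we also show that the lengths of seven simple closed geodesics map the Teichm\"uller space onto an open convex polytope.
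\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$, and let $T(S)$ be its Teichm\"uller space. By a \emph{curve} we mean an isotopy class of essential simple closed curves, and $\mathcal S$ denotes the set of all curves. A point $X\in T(S)$ assigns to each curve $\delta$ the length $l_X(\delta)$ of its geodesic. A \emph{weighted multicurve} is a positive combination of disjoint curves, and its length is the same combination of their lengths. The map $X\mapsto[l_X]$ embeds $T(S)$ in the infinite dimensional projective space $P(\R^{\mathcal S})$. The closure $\Tb$ of the image is the \emph{Thurston compactification}. Its boundary carries a piecewise projective structure. This leads to the \emph{polyhedral realization problem}: find $\dim T(S)+1$ geodesic length functions which, as homogeneous coordinates, identify $\Tb$ with a convex polytope.

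The problem has been solved for several other surfaces. Hamenst\"adt \cite{ha1} treated surfaces with at least one cusp. Gendulphe and Komori \cite{gk} realized the compactification for the connected sum of three projective planes as a simplex. Komori \cite{ko1} obtained convex polyhedra for a torus with a hole and for a thrice-punctured sphere with a hole, and in \cite{ko2} he gave projective embeddings for most surfaces with geodesic boundary. The strictest form of the problem, studied in \cite{gk,ko1,ko2}, asks that each coordinate be the length of a single simple closed geodesic.

For closed orientable surfaces, Schmutz \cite{sc} proved that the lengths of $6g-5$ curves embed $T(S)$ in $\R^{6g-5}$; see also Luo \cite{luo1} and Hamenst\"adt \cite{ha2}. McShane and Parlier \cite{mp} showed that a finite set of curves gives a map which stays injective after projectivization. Doan and Vo \cite{dv} found $6g-5$ curves, depending on $X$, whose length ratios are local coordinates near $X$. To our knowledge no polyhedral realization was known for any $g\geq 2$. The purpose of this paper is to construct one for all $g\geq2$, using weighted multicurves.

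We first describe the multicurves. Put $k=3g-3$ and fix a pants decomposition $\alpha_1,\dots,\alpha_k$ of $S$. Cut $S$ along all $\alpha_j$ with $j\neq i$, and let $S_i$ be the piece containing $\alpha_i$. It is a one-holed torus or a four-holed sphere. Three curves in $S_i$ form a \emph{Farey triple} if any two of them meet once (for a torus) or twice (for a sphere). Choose $\beta_i,\gamma_i$ so that $\alpha_i,\beta_i,\gamma_i$ is a Farey triple, and set
\[
\mu_0=\sum_{j=1}^k\alpha_j,\qquad
\mu_i=\beta_i+2\sum_{j\neq i}\alpha_j,\qquad
\mu_i'=\gamma_i+2\sum_{j\neq i}\alpha_j .
\]
These are $2k+1=6g-5$ weighted pants decompositions. Define
\[
L:T(S)\to\R P^{6g-6},\qquad
L(X)=[\,l_X(\mu_0):l_X(\mu_1):l_X(\mu_1'):\dots:l_X(\mu_k):l_X(\mu_k')\,].
\]

Next we describe the polytope. Let $E=\R^{3k}$, with coordinates $a_i,b_i,c_i$ attached to $\alpha_i,\beta_i,\gamma_i$. Each boundary component of $S_i$ is a copy of some $\alpha_j$ with $j\neq i$, and we attach to it the coordinate $a_j$. If $S_i$ is a torus, call this coordinate $d$ and let $M_i$ be the list
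\[
d,\quad 0,\quad 0,
\]
where $0$ is the empty sum. If $S_i$ is a sphere, call these coordinates $d_1,\dots,d_4$. Number them so that $\alpha_i,\beta_i,\gamma_i$ separate the boundary as $12|34$, $13|24$, $14|23$ respectively. In this case let $M_i$ be the list of eleven sums
\begin{gather*}
a_i+d_1+d_2,\quad a_i+d_3+d_4,\quad b_i+d_1+d_3,\quad b_i+d_2+d_4,\\
c_i+d_1+d_4,\quad c_i+d_2+d_3,\quad d_1+d_2+d_3+d_4,\quad d_r+d_r\ \ (r=1,2,3,4).
\end{gather*}
In both cases let $F_i$ be the set of linear forms
\[
b_i+c_i-a_i,\quad c_i+a_i-b_i,\quad a_i+b_i-c_i,\quad a_i+b_i+c_i-m\ \ (m\in M_i).
\]
Let $Q\subset E$ be the cone on which all forms of $F_1,\dots,F_k$ are non-negative. Let $p:E\to\R^{2k+1}$ be the linear map whose components are
\[
\sum_{j}a_j,\qquad b_i+2\sum_{j\neq i}a_j,\qquad c_i+2\sum_{j\neq i}a_j\qquad(i=1,\dots,k),
\]
in the same order as in $L$. Let $P\subset\R P^{6g-6}$ be the projectivization of $p(Q)$.

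We will use the following theorem of Thurston; see \cite[Expos\'es 6--8]{flp}. Here $ML(S)$ is the space of measured laminations, $PML(S)$ is its projectivization, and $I(\cdot,\cdot)$ is the intersection number.

\begin{theorem}[Thurston]\label{thurston}
The space $\Tb$ is a closed ball of dimension $6g-6$ with interior $T(S)$ and boundary $PML(S)$. If $X_n\in T(S)$ converges to $[\lambda]\in PML(S)$, there are positive numbers $\epsilon_n\to0$ with $\epsilon_nl_{X_n}(\delta)\to I(\lambda,\delta)$ for every curve $\delta$. A measured lamination is determined by its intersection numbers with the curves lying in $S_1,\dots,S_k$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
For every $g\geq2$, the set $P$ is a compact convex polytope of dimension $6g-6$, and the following hold.

1. The map $L$ is a real analytic diffeomorphism from $T(S)$ onto the interior of $P$.

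2. It extends to a homeomorphism from $\Tb$ onto $P$, given on $PML(S)$ by
\[
L([\lambda])=[\,I(\lambda,\mu_0):I(\lambda,\mu_1):I(\lambda,\mu_1'):\dots:I(\lambda,\mu_k):I(\lambda,\mu_k')\,].
\]

3. For each choice $f=(f_1,\dots,f_k)$ with $f_i\in F_i$, there is a non-zero linear form $\hat f$ on $\R^{2k+1}$ such that $\hat f\circ p$ is a non-negative combination of $f_1,\dots,f_k$, and these forms can be chosen so that $P$ is defined by the inequalities $\hat f\geq0$.
\end{theorem}

The number $6g-5$ cannot be lowered, for reasons of dimension. The forms $\hat f$ are computed in the proof by inverting a $k\times k$ integer matrix.

The multicurves in Theorem \ref{main} are not connected. In genus two we can parameterize $T(S)$ with connected curves. Double a regular right-angled hyperbolic hexagon with consecutive vertices $q_1,\dots,q_6$, and view $S$ as the double cover of the resulting sphere branched at these six points. Let $\delta_{ij}$ be the preimage of the segment $q_iq_j$ in one of the two hexagons. It is a simple closed curve.

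\begin{theorem}\label{two}
Let $g=2$. The lengths of the seven curves
\[
\delta_{12},\ \delta_{23},\ \delta_{34},\ \delta_{45},\ \delta_{15},\ \delta_{13},\ \delta_{14}
\]
define a homeomorphism from $T(S)$ onto the open convex polytope in $\R P^6$ given by the strict triangle inequalities for the three triples
\[
(\delta_{12},\delta_{23},\delta_{13}),\qquad(\delta_{13},\delta_{34},\delta_{14}),\qquad(\delta_{14},\delta_{45},\delta_{15}).
\]
\end{theorem}

If the boundary is to be included, connected curves are subject to a strong restriction.

\begin{proposition}\label{meet}
Suppose that the lengths of finitely many distinct curves, as homogeneous coordinates, define a homeomorphism from $\Tb$ onto a convex polytope. Then every two of these curves intersect.
\end{proposition}

In particular no such family contains a pants decomposition, and the map in Theorem \ref{two} does not extend to a homeomorphism of $\Tb$ onto the closed polytope. We do not settle the strictest form of the problem. It remains open whether the multicurves can be replaced by connected curves in part 1 of Theorem \ref{main} when $g\geq3$, or in part 2 when $g\geq2$, for a suitable polytope.

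The proof of Theorem \ref{main} starts from the trace relations on the pieces $S_i$ and their degenerations, which were used in Luo's work \cite{luo1,luo2}. The new step is the projection $p$. It is chosen so that a minimum principle merges these $k$ relations into the boundary of one convex cone. The image is then identified by showing that it is open and closed in the interior of the polytope, as in the work of Luo \cite{luo3} and Guo \cite{guo} on surfaces with boundary.

Section 2 studies the trace relations and their degenerations. Theorem \ref{main} is proved in section 3. Section 4 contains the proofs of Theorem \ref{two} and Proposition \ref{meet}.

\section{Degenerations of the trace relations}

For $X\in T(S)$, let $x(X)\in E$ be the vector of \emph{half} lengths of the curves $\alpha_i,\beta_i,\gamma_i$. Then $L(X)=[p(x(X))]$. For $\lambda\in ML(S)$, let $y(\lambda)\in E$ be the vector of intersection numbers of $\lambda$ with the same curves.

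In this section we fix $i$ and write $a,b,c$ for $a_i,b_i,c_i$. Put
\[
s_0=\frac{a+b+c}2,\qquad s_1=s_0-a,\qquad s_2=s_0-b,\qquad s_3=s_0-c.
\]
Thus $s_0+s_1+s_2+s_3=a+b+c$, and the first three forms of $F_i$ are $2s_1,2s_2,2s_3$. For a sum $m=t_1+\dots+t_n$ in the list $M_i$, put
\[
[m]=(2\cosh t_1)\cdots(2\cosh t_n),
\]
with $[0]=1$. Let $A=2\cosh a$, $B=2\cosh b$ and $C=2\cosh c$. Fricke's trace relations for the one-holed torus and the four-holed sphere (see \cite{go,luo1}) say that at $x(X)$,
\begin{equation}\label{fricke}
ABC-A^2-B^2-C^2+4=\sum_{m\in M_i}[m].
\end{equation}
They hold for every Farey triple in $S_i$. The left hand side factors, as in the hyperbolic Heron formula, and \eqref{fricke} becomes
\begin{equation}\label{heron}
\prod_{r=0}^3 2\sinh s_r=\sum_{m\in M_i}[m].
\end{equation}

\begin{lemma}\label{bound}
For every $X\in T(S)$ we have $0<\min_{f\in F_i}f(x(X))<5$.
\end{lemma}

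\begin{proof}
We have $s_0>0$, and the sum of any two of $s_1,s_2,s_3$ is positive. Hence at most one $s_r$ is non-positive. The product in \eqref{heron} is positive, so all $s_r$ are positive. For each $m\in M_i$ it follows that
\[
e^m\leq[m]\leq\prod_{r}2\sinh s_r<e^{a+b+c}.
\]
This proves the lower bound.

Suppose that all forms of $F_i$ are at least $5$ at $x(X)$. Then $2s_r\geq5$ for all $r$, so the left hand side of \eqref{heron} is at least $(1-e^{-5})^4e^{a+b+c}$. A sum $m$ with $n$ terms satisfies $[m]\leq2^ne^m\leq2^ne^{a+b+c-5}$. The numbers $2^n$ add up to $4$ for a torus and to $80$ for a sphere. So the right hand side of \eqref{heron} is at most $80e^{-5}e^{a+b+c}$. This is impossible, since $80e^{-5}<0.6$ and $(1-e^{-5})^4>0.9$.
\end{proof}

Define
\[
Z=\Big\{z\in E\ \Big|\ \min_{f\in F_i}f(z)=0\text{ for every }i\Big\}\subset Q.
\]

\begin{lemma}\label{limit}
For every $\lambda\in ML(S)$ we have $y(\lambda)\in Z$.
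\end{lemma}

\begin{proof}
This is clear for $\lambda=0$. Otherwise take $X_n\to[\lambda]$ and $\epsilon_n$ as in Theorem \ref{thurston}. Then $2\epsilon_nx(X_n)\to y(\lambda)$. Multiply the inequalities of Lemma \ref{bound} by $2\epsilon_n$ and pass to the limit.
\end{proof}

The next lemma is the classical $9g-9$ theorem. We include its proof for our choice of curves.

\begin{lemma}\label{determine}
(1) The map $y:ML(S)\to E$ is injective.

(2) The map $x:T(S)\to E$ is an immersion.
\end{lemma}

\begin{proof}
Let $\bar\gamma_i$ be the curve other than $\gamma_i$ which forms a Farey triple with $\alpha_i,\beta_i$, and let $\bar c$ be its half length. Regard \eqref{fricke} as a quadratic equation in $C$. Its two roots are $2\cosh c$ and $2\cosh\bar c$ \cite{go,luo1}. Therefore
\begin{equation}\label{roots}
(2\cosh c)(2\cosh\bar c)=A^2+B^2-4+\sum_{m\in M_i'}[m],
\end{equation}
where $M_i'$ consists of the members of $M_i$ not involving $c$.

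(1) Apply \eqref{roots} to a sequence $X_n\to[\lambda]$, take logarithms, and multiply by $2\epsilon_n$. Since $A^2+B^2\geq8$, the term $-4$ does not affect the limit. We obtain
\[
I(\lambda,\gamma_i)+I(\lambda,\bar\gamma_i)=\max\big(\{2a,2b\}\cup M_i'\big),
\]
where the right hand side is evaluated at $y(\lambda)$. The same formula holds for every Farey triple in $S_i$. Every curve in $S_i$ lies in a Farey triple, and any two Farey triples are joined by a finite sequence of moves which change one curve. Hence $y(\lambda)$ determines $I(\lambda,\delta)$ for all curves $\delta$ in $S_1,\dots,S_k$. By Theorem \ref{thurston} it determines $\lambda$.

(2) Suppose that $dx(\xi)=0$ for a tangent vector $\xi$. The lengths of the $\alpha_j$ are stationary along $\xi$, so in Fenchel--Nielsen coordinates $\xi=\sum_j\xi_j\,\partial/\partial\tau_j$, where $\tau_j$ is the twist along $\alpha_j$. By \eqref{roots}, the length of $\bar\gamma_i$ is stationary along $\xi$, as is that of $\gamma_i$. These two lengths do not depend on $\tau_j$ for $j\neq i$. The length of $\gamma_i$ is a strictly convex function $\varphi$ of $\tau_i$ \cite{ke}. The curve $\bar\gamma_i$ is the image of $\gamma_i$ under a non-zero power of the Dehn twist along $\alpha_i$, so its length is $\varphi(\tau_i+\sigma)$ with $\sigma\neq0$. Thus
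\[
\xi_i\varphi'(\tau_i)=\xi_i\varphi'(\tau_i+\sigma)=0.
\]
Since $\varphi'$ is strictly increasing, $\xi_i=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $v_j\in E$ be the vector with $(a_j,b_j,c_j)=(1,2,2)$ and all other coordinates zero, and put $v=v_1+\dots+v_k$. The map $p$ is surjective, and $p(v_j)=(1,2,\dots,2)$ for every $j$. A vector in the kernel of $p$ satisfies $\sum_j a_j=0$ and $b_i=c_i=2a_i$ for all $i$. Hence
\begin{equation}\label{kernel}
\ker p=\Big\{\sum_ju_jv_j\ \Big|\ \sum_ju_j=0\Big\}.
\end{equation}
We say that a linear form $f$ on $E$ is \emph{of type $i$} if
\[
f(v)>0\qquad\text{and}\qquad f(v_j)\leq0\ \text{ for all }j\neq i.
\]
The following is the usual minimum principle for M-matrices.

\begin{lemma}\label{minimum}
For each $i$ let $f_i$ be a form of type $i$, and let $w=\sum_ju_jv_j$. If $f_i(w)\geq0$ for all $i$, then $u_j\geq0$ for all $j$. If moreover $w\in\ker p$, then $w=0$.
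\end{lemma}

\begin{proof}
Choose $i$ for which $u_i$ is smallest. Then
\[
0\leq f_i(w)=u_if_i(v)+\sum_{j\neq i}(u_j-u_i)f_i(v_j)\leq u_if_i(v).
\]
So $u_i\geq0$. The last statement follows from \eqref{kernel}.
\end{proof}

On the open subset of $E$ where $a_i,b_i,c_i$ satisfy the strict triangle inequalities, define
\[
H_i=\sum_{r=0}^3\log(2\sinh s_r)-\log\sum_{m\in M_i}[m],
\]
with $s_r$ formed from $a_i,b_i,c_i$ as in section 2. By \eqref{heron}, $H_i$ vanishes on $x(T(S))$.

\begin{lemma}\label{type}
(1) Every form in $F_i$ is of type $i$.

(2) Let $X\in T(S)$, and let $h_i$ be the differential of $H_i$ at $x=x(X)$. Then $h_i$ is of type $i$, and $h_i(x)>0$.
\end{lemma}

\begin{proof}
At the vector $v$ the forms $s_0,s_1,s_2,s_3$ take the values $\frac52,\frac32,\frac12,\frac12$, whose sum is $5$. By inspection of the list, $m(v)\leq4$ for all $m\in M_i$. At $v_j$ with $j\neq i$, all $s_r$ vanish and all coordinates are non-negative. This proves (1).

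For (2), let $\rho_m=[m]/\sum_{m'\in M_i}[m']$, evaluated at $x$. These numbers are positive and add up to $1$. For $w\in E$,
\[
h_i(w)=\sum_{r=0}^3s_r(w)\coth s_r(x)-\sum_{m\in M_i}\rho_m\sum_{t\text{ a term of }m}t(w)\tanh t(x).
\]
Here $\coth s_r(x)>1$ and $0<\tanh t(x)<1$. Hence $h_i(v_j)\leq0$ for $j\neq i$, and $h_i(v)>5-4>0$. Finally,
\[
h_i(x)>(a_i+b_i+c_i)(x)-\max_{m\in M_i}m(x)>0
\]
by Lemma \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $K=p(Q)$. It is a closed convex polyhedral cone. The triangle inequalities force all coordinates to be non-negative on $Q$. So $K$ lies in the non-negative orthant, and $p$ does not vanish on $Q\setminus\{0\}$. By Lemma \ref{type}(1), $v$ is an interior point of $Q$. Since $p$ is an open map, $p(v)$ is an interior point of $K$. Thus $P$ is a compact convex polytope of dimension $2k=6g-6$.

By Lemma \ref{bound}, $x(X)$ is an interior point of $Q$ for every $X\in T(S)$. Hence $L$ maps $T(S)$ into the interior of $P$. If $\lambda\neq0$, then $y(\lambda)\in Q\setminus\{0\}$ by Lemmas \ref{limit} and \ref{determine}(1), so $p(y(\lambda))\neq0$. Therefore $L$ is the restriction of a projective linear map which is defined at every point of $\Tb\subset P(\R^{\mathcal S})$. It extends continuously to $\Tb$, with $L([\lambda])=[p(y(\lambda))]$.

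\medskip
First we claim that $L$ maps $PML(S)$ injectively into $\partial P$. Let $z\in Z$ and $q\in Q$, and suppose that $q-z=\sum_ju_jv_j$. For each $i$ choose $f_i\in F_i$ with $f_i(z)=0$. Then $f_i(q-z)\geq0$. By Lemmas \ref{type}(1) and \ref{minimum},
\begin{equation}\label{compare}
u_j\geq0\quad\text{for all }j.
\end{equation}

If $z,q\in Z$ and $p(z)=p(q)$, then \eqref{kernel} and \eqref{compare} give $z=q$. So $p$ is injective on $Z$. Now suppose that $L([\lambda])=L([\lambda'])$. After rescaling $\lambda'$ we have $p(y(\lambda))=p(y(\lambda'))$. Hence $y(\lambda)=y(\lambda')$ by Lemma \ref{limit}, and $\lambda=\lambda'$ by Lemma \ref{determine}(1).

If $p(z)$ were an interior point of $K$ for some $z\in Z$, there would be $\epsilon>0$ and $q\in Q$ with $p(q)=p(z)-\epsilon p(v_1)$. By \eqref{kernel} we would have $q-z=\sum_ju_jv_j$ with $\sum_ju_j=-\epsilon$, contrary to \eqref{compare}. Thus $p(Z)\subset\partial K$, and the claim is proved.

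\medskip
Next we claim that $L$ is a local diffeomorphism on $T(S)$. Let $\xi$ be a tangent vector at $X$ with $dL(\xi)=0$, and write $x=x(X)$. Then $p(dx(\xi))$ is a multiple of $p(x)$. Replacing $\xi$ by $-\xi$ if necessary, we find $\tau\geq0$ such that
\[
w=dx(\xi)+\tau x\in\ker p.
\]
Since $H_i$ vanishes on $x(T(S))$, we have $h_i(dx(\xi))=0$. So
\[
h_i(w)=\tau h_i(x)\geq0\quad\text{for all }i.
\]
By Lemmas \ref{type}(2) and \ref{minimum}, $w=0$. It follows that $\tau h_i(x)=0$, so $\tau=0$ and $dx(\xi)=0$. By Lemma \ref{determine}(2), $\xi=0$. The two spaces have the same dimension, which proves the claim.

\medskip
The preimage of a compact subset of the interior of $P$ is closed in $\Tb$ and, by the first claim, is disjoint from $PML(S)$. So $L$ is a proper local diffeomorphism from $T(S)$ to the interior of $P$. It is therefore a covering map onto that interior. Since $T(S)$ is connected and the interior of $P$ is convex, it is a diffeomorphism. Length functions are real analytic, so part 1 holds.

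The set $L(\Tb)$ is compact, lies in $P$, and contains the interior of $P$. Hence it equals $P$. By part 1 and the first claim, $L:\Tb\to P$ is a continuous bijection, and thus a homeomorphism. This proves part 2. It also shows that $\partial K=p(Z)$.

\medskip
It remains to prove part 3. Given $f=(f_1,\dots,f_k)$, let $N$ be the matrix $(f_i(v_j))$. By Lemma \ref{minimum}, $Nu\geq0$ implies $u\geq0$. So $N$ is invertible and the entries of $N^{-1}$ are non-negative. Put
\[
(\omega_1,\dots,\omega_k)=(1,\dots,1)N^{-1}.
\]
Then $\omega_i\geq0$, and $\sum_i\omega_if_i$ takes the value $1$ on every $v_j$. By \eqref{kernel} it equals $\hat f\circ p$ for a linear form $\hat f$.

Every $\hat f$ is non-negative on $K$ and equals $1$ at the interior point $p(v_1)=p(v)/k$. Each point of $\partial K=p(Z)$ is a zero of some $\hat f$, by the definition of $Z$. Suppose that a point outside $K$ satisfied all the inequalities $\hat f\geq0$. The segment joining it to $p(v_1)$ would cross $\partial K$ at a point where all $\hat f$ are positive. This is impossible, so $K$ is defined by these inequalities.
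\end{proof}

\section{Proofs of Theorem \ref{two} and Proposition \ref{meet}}

Consider a hyperbolic triangle with sides $a,b,c$, and define $s_0,\dots,s_3$ as in section 2. The angle $\theta$ opposite $a$ satisfies
\begin{equation}\label{half}
\tan^2\frac\theta2=\frac{\sinh s_2\sinh s_3}{\sinh s_0\sinh s_1}.
\end{equation}
We need the following well known fact.

\begin{lemma}\label{scale}
If the sides of a hyperbolic triangle are multiplied by $t>1$, all its angles strictly decrease.
\end{lemma}

\begin{proof}
The function $\psi(s)=s\coth s$ is strictly increasing and convex on $[0,\infty)$. Since $s_0=s_1+s_2+s_3$,
\[
\psi(s_2)+\psi(s_3)\leq\psi(0)+\psi(s_2+s_3)<\psi(s_1)+\psi(s_0).
\]
So the logarithm of the right hand side of \eqref{half} has negative derivative under scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Denote the map in the theorem by $L_2$ and the open polytope by $\Pi$. In genus two, the hyperelliptic involution is realized by an isometry of every $X\in T(S)$, and it preserves every simple closed geodesic. The quotient is a sphere with six cone points $q_1,\dots,q_6$ of angle $\pi$. The geodesic $\delta_{ij}$ covers a geodesic arc from $q_i$ to $q_j$ of length $l_X(\delta_{ij})/2$.

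Two of the seven geodesics meet once if their arcs have a common endpoint, and are disjoint otherwise. This holds for the metric used to define them, and it holds for all $X$ because geodesics realize intersection numbers. So the seven arcs always have disjoint interiors. They vary continuously with $X$, hence they always cut the sphere into the triangles $q_1q_2q_3$, $q_1q_3q_4$, $q_1q_4q_5$ and a disk containing $q_6$. In particular $L_2(X)\in\Pi$.

For $j=1,\dots,5$, let $\phi_j>0$ be the sum of the angles of the three triangles at $q_j$. The disk containing $q_6$ lifts to a decagon $D_X$. Its sides have the lengths of $q_1q_2$, $q_2q_3$, $q_3q_4$, $q_4q_5$, $q_5q_1$, and its angles are $\pi-\phi_1,\dots,\pi-\phi_5$, each taken twice. So $D_X$ is a convex hyperbolic polygon, and
\begin{equation}\label{area}
2(\phi_1+\dots+\phi_5)-2\pi=\operatorname{Area}(D_X)>0.
\end{equation}
The surface $X$ is glued from $D_X$ and two copies of each triangle. In particular the seven curves fill $S$.

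\medskip
We claim that $L_2$ is injective. Suppose that the seven lengths on $Y$ are $t$ times those on $X$. We may assume that $t\geq1$. If $t=1$, corresponding triangles are congruent. Then $D_X$ and $D_Y$ have the same sides and angles, so they are congruent too. The congruences fit together to give $X=Y$.

Suppose that $t>1$. By Lemma \ref{scale}, each $\phi_j$ is smaller for $Y$ than for $X$. So every angle of $D_Y$ is larger than the corresponding angle of $D_X$. Now cut $D_X$ into triangles by diagonals, multiply the sides of these triangles by $t$, and reassemble them into a polygon $D'$. It has the same side lengths as $D_Y$. By Lemma \ref{scale} its angles are smaller than those of $D_X$. Thus $D'$ is convex, and all its angles are smaller than those of $D_Y$. Cauchy's arm lemma, which holds in the hyperbolic plane, says that if two convex $n$-gons agree in $n-1$ consecutive sides, and the $n-2$ angles between these sides are larger in the second polygon, then the remaining side is longer in the second polygon. Applied to $D'$ and $D_Y$, this is a contradiction.

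\medskip
By invariance of domain, $L_2$ is a homeomorphism onto an open subset of $\Pi$. As $\Pi$ is connected, it suffices to show that this subset is closed in $\Pi$. Suppose that $L_2(X_n)$ converges to a point of $\Pi$. If a subsequence of $X_n$ converges in $T(S)$, this point lies in the image. Otherwise the sum of the seven lengths tends to infinity, because the curves fill $S$ \cite{ke}. The limit point satisfies the strict triangle inequalities, so in each of the three triangles $s_1,s_2,s_3$ tend to infinity. By \eqref{half},
\[
\tan^2\frac\theta2\leq\frac1{\sinh s_1}\to0,
\]
and likewise for the other angles. Hence all $\phi_j$ tend to $0$. This contradicts \eqref{area}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meet}]
Suppose that two curves $\delta,\delta'$ of the family are disjoint. All coordinates are non-negative on the polytope, so the $\delta$-coordinate vanishes exactly on a face $\Phi$. Lengths are positive on $T(S)$. Hence $\Phi$ is the image of
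\[
W=\{[\lambda]\in PML(S)\mid I(\lambda,\delta)=0\}.
\]
The set $W$ is the cone with apex $[\delta]$ over the sphere $PML(S\setminus\delta)$. So it is a closed ball with $[\delta]$ in its interior. By invariance of domain, the image of $[\delta]$ lies in the relative interior of $\Phi$. The $\delta'$-coordinate is non-negative on $\Phi$ and vanishes at this point, so it vanishes on all of $\Phi$. Thus every curve disjoint from $\delta$ is disjoint from $\delta'$. This is false, since $\delta'$ is a non-peripheral curve of $S\setminus\delta$ and so meets some other curve of $S\setminus\delta$.
\end{proof}

\end{document}
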